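# Finite simple groups on homology spheres, without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Guazzi and Zimmermann deduced from the classification of the finite simple groups that only finitely many nonabelian finite simple groups act faithfully and smoothly, or locally linearly, on homology spheres of a given dimension. We give a short proof which does not use the classification. It needs only classical Smith theory, textbook facts on Sylow subgroups and transfer, and a counting argument going back to Jordan. It shows at the same time that every finite group acting in this way has a normal abelian subgroup whose index is bounded in terms of the dimension.*

AMS-Classification-Numbers: 57S17; 57S25; 20D60; 20E32

## 1. Introduction

Throughout, groups are finite and simple groups are nonabelian. A homology $n$-sphere is a closed $n$-manifold with the integer homology of $S^n$; we ignore the trivial case $n=0$. Actions on homology spheres are assumed to be faithful and locally linear, which includes the smooth case. They may reverse the orientation.

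By a theorem of Jordan [9], a finite subgroup of ${\rm GL}_n(\mathbb C)$ has a normal abelian subgroup whose index is bounded in terms of $n$. A simple subgroup therefore has bounded order. Guazzi and Zimmermann extended this last conclusion to nonlinear actions:

**Theorem 1** ([7]). *Fix $n$. The simple groups which act on at least one homology $n$-sphere fall into finitely many isomorphism classes.*

Their proof excludes elementary abelian subgroups of large rank, and subgroups ${\rm SL}_2(p)$ and ${\rm PSL}_2(p)$ with $p$ large. It then appeals to the classification of the finite simple groups.

Later Mundet i Riera [11] proved the full analogue of Jordan's theorem for smooth actions on homology spheres, by means of a group-theoretic result obtained with Turull [13]. Csikós, Pyber and Szabó [5] proved an analogue for all compact manifolds, with "nilpotent" in place of "abelian". These results also rest on the classification. Whether it can be avoided is asked in [5, section 1] and [12, section 2], and we know of no earlier proof of Theorem 1 without it.

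We give such a proof here. It uses neither the odd order theorem, nor character theory, nor any property of a particular simple group. For a subgroup $A$ of a group $G$, let
$$W(A)=N_G(A)/C_G(A)$$
be the group of automorphisms which $G$ induces on $A$. The rank of an abelian group is its minimal number of generators. The following statement takes the place of the classification.

**Theorem 2.** *Suppose that every abelian subgroup $A$ of prime power order of a group $G$ has rank at most $r$ and satisfies $|W(A)|\le c$. Then $G$ has a normal abelian subgroup whose index is bounded in terms of $r$ and $c$.*

For comparison, Zassenhaus [15] showed that $G$ is abelian if $W(A)$ is trivial for all abelian subgroups $A$. The topology enters only through the next statement.

**Theorem 3.** *Let $G$ act on a homology $n$-sphere, and let $A$ be an abelian subgroup of prime power order. Then $A$ has rank at most $n+1$, and $|W(A)|\le (n+1)!\,(4n+8)^{n+1}$.*

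The proof of Theorem 2 is modelled on Jordan's original proof, for which see Breuillard [3]. The induction over centralizers, the use of "fans" and the class equation in Lemma 2 are Jordan's ideas. The estimate for unit fractions which ends that lemma is familiar also from Landau [10].

Jordan needs a linear representation, both to define fans and to make the induction stop. We define fans by means of centralizers, and we stop the induction by Lemma 3, which is the main new step. Its proof rests on a pigeonhole argument: among many large primes, a fixed proportion have Sylow subgroups which commute with each other.

The proof of Theorem 3 follows known lines. Lemma 4 is essentially the abelian case of the theorem of Dotzel and Hamrick [6], and Lemma 5 is a variant for cyclic $p$-groups of [7, Lemma 2]. We prove both in full.

The resulting bounds are computable but very large. They do not give lists of groups, such as the one obtained in [7] for dimension 5.

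Section 2 derives Theorem 1 from Theorems 2 and 3, which are proved in sections 3 and 4.

## 2. Proof of Theorem 1

Let $G$ act on a homology $n$-sphere. By Theorems 2 and 3, $G$ has a normal abelian subgroup whose index is bounded in terms of $n$ alone. If $G$ is simple, this subgroup is trivial. So $|G|$ is bounded in terms of $n$, and Theorem 1 follows. ∎

Remark. Theorem 2 also gives the index bound of Mundet i Riera and Turull [13] without the classification. Their hypothesis is that every subgroup of $G$ which is the product of a normal $q$-subgroup and a $p$-subgroup, for primes $p$ and $q$, has an abelian subgroup of rank at most $d$ and index at most $m$.

An abelian $q$-subgroup $A$ then has rank at most $r=d+m$. Let $P$ be a Sylow subgroup of $N_G(A)$, and let $B$ be abelian of index at most $m$ in $AP$. Since $B$ centralizes $A\cap B$, it induces at most $|{\rm Hom}(A/(A\cap B),A)|\le m^r$ automorphisms of $A$. Hence all Sylow subgroups of $W(A)$ have order at most $m^{r+1}$, and Theorem 2 applies with $c=(m^{r+1})!$.

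## 3. Proof of Theorem 2

We write $Z(H)$ for the center of a group $H$ and $H'$ for its commutator subgroup. We use the following standard facts; see [8] for (A)–(D) and Wielandt [14] for (E). Statements (C) and (D) are the basic applications of the transfer.

(A) A maximal normal abelian subgroup of a nilpotent group is its own centralizer.

(B) Let a $p$-group act on a group $Q$ of order prime to $p$. If it acts trivially on a normal subgroup of $Q$ and on the quotient, then it acts trivially on $Q$.

(C) If $z\in Z(H)\cap H'$ lies in an abelian subgroup $A$ of $H$, then $z^{|H:A|}=1$.

(D) Let $P$ be an abelian Sylow $p$-subgroup of $H$. Then $N_H(P)$ centralizes no nontrivial element of $P\cap H'$. If $N_H(P)=C_H(P)$, then $H$ has a normal $p$-complement (Burnside).

(E) If $H$ has an abelian Hall $\pi$-subgroup $T$, for a set of primes $\pi$, then every $\pi$-subgroup of $H$ lies in a conjugate of $T$.

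Let $G$ be as in Theorem 2. In this section, *bounded* means bounded in terms of $r$ and $c$. Let $j(H)$ be the least index of a normal abelian subgroup of $H$; it does not increase on passing to a subgroup. We have to show that $j(G)$ is bounded.

Let $H^{[m]}$ be the characteristic subgroup generated by the $m$-th powers in $H$. If $H\le G$ has a normal abelian subgroup $A$ whose index divides $m$, then $A^{[m]}\le H^{[m]}\le A$. All abelian subgroups of $G$ have rank at most $r$, so in this situation
$$H^{[m]}\ \text{is abelian, and}\quad |H:H^{[m]}|\le m^{r+1}. \tag{1}$$

**Lemma 1.** *There is a bounded positive integer $e$ with the following properties.*

*i) For every abelian subgroup $A$ of $G$, the order of $W(A)$ divides $e$.*

*ii) Every nilpotent subgroup $U$ of $G$ has a normal abelian subgroup which contains $Z(U)$ and whose index divides $e$. In particular, $U^{[e]}$ is abelian and has index at most $e^{r+1}$ in $U$.*

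*Proof.* Put $m=c!$. The group $W(A)$ embeds in the product of the groups $W(A_p)$, where the $A_p$ are the Sylow subgroups of $A$. So its exponent divides $m$. A Sylow $q$-subgroup of $W(A)$ is therefore a quotient of $Q/Q^{[m]}$ for some $q$-subgroup $Q$ of $G$.

By (A) and the hypothesis, $Q$ has a normal abelian subgroup of index at most $c$. So $|Q/Q^{[m]}|\le m^{r+1}$ by (1), and i) holds with $e=(m^{r+1})!$. Now ii) follows from i), (A) and (1). ∎

**3.1.** *We first pass from the centralizers in a group to the group itself.*

**Lemma 2.** *Let $K\le G$, and let $J$ be a positive integer such that $j(C_K(x))\le J$ for all $x\in K-Z(K)$. Then $j(K)$ is bounded in terms of $J$ and $e$.*

*Proof.* Put $Z=Z(K)$ and $L=J^{2J}$. All centralizers and normalizers in this proof are taken in $K$. A *fan* is an abelian subgroup $T$, with $Z\le T\le K$, such that every subgroup of index at most $J$ in $T$ has the same centralizer as $T$. For example, $Z$ is a fan. We claim that, for $x\in K-Z$,

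a) any two fans in $C(x)$ generate a fan;

b) $C(x)$ contains a fan of index at most $L$.

Choose an abelian subgroup $B\ge Z$ of index at most $J$ in $C(x)$. For a), let $R$ and $T$ be fans in $C(x)$. The group $B$ centralizes $B\cap R$, and hence $R$. Thus $R$ centralizes $B\cap T$, and hence $T$, so $RT$ is abelian. A subgroup of index at most $J$ in $RT$ meets $R$ and $T$ in subgroups of index at most $J$. Its centralizer is therefore $C(RT)$, which proves a).

For b), start with $S_0=B$. As long as $S_i$ is not a fan, choose a subgroup $S_{i+1}\ge Z$ of index at most $J$ in $S_i$ with a strictly larger centralizer. The process ends with a fan $S_l$, and it suffices to show that $l\le 2J-1$.

If $l>0$, choose $z\in S_{l-1}-Z$, so that
$$C(S_0)<C(S_1)<\dots<C(S_{l-1})\le C(z).$$
Let $E$ be a normal abelian subgroup of index at most $J$ in $C(z)$. For $i<l$ we have $E\cap C(S_i)=E\cap C(S_iE)$. Hence the order of $C(S_i)$ is determined by the images of $S_i$ and of $C(S_i)$ in $C(z)/E$. The first image decreases with $i$ and the second increases, so each changes at most $J-1$ times. Thus $l-1\le 2J-2$, which proves b).

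Now let $T\ne Z$ be a maximal fan. By a),
$$\text{if } z\in T-Z, \text{ then every fan in } C(z) \text{ lies in } T. \tag{2}$$
Together with b) this gives $|C(T):T|\le L$, and so $|N(T):T|\le eL$.

Let $F(T)$ be the union of the groups $C(R)$, over all fans $R$ with $Z<R\le T$. This set contains $T$ and is a union of cosets of $T$. The sets $F(T)-Z$ are pairwise disjoint. Indeed, suppose that $x\notin Z$ centralizes fans $R\le T$ and $R^*\le T^*$, both different from $Z$, where $T^*$ is also a maximal fan. Then $R$ and $R^*$ commute by a). Applying (2) to an element of $R-Z$ gives $R^*\le T$. Applying it to an element of $R^*-Z$ then gives $T^*\le T$, so $T^*=T$.

Let $X$ be the set of noncentral elements of $K$ which lie in no $F(T)$. It is a union of cosets of $Z$, and $K$ permutes these cosets by conjugation. If $x\in X$, then $Z$ is the only fan in $C(x)$, so $|C(x):Z|\le L$ by b). The stabilizer of $xZ$ normalizes the abelian group $\langle x\rangle Z$, whose centralizer is $C(x)$. So this stabilizer has order $u|Z|$ for an integer $u\le eL$, and the conjugates of $xZ$ cover exactly $|K|/u$ elements. Consequently $|X|/|K|$ is an integer multiple of $1/D$, where $D=(eL)!$.

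Let $T_1,\dots,T_s$ represent the conjugacy classes of maximal fans different from $Z$ (possibly $s=0$). Counting the elements of $K$ and dividing by $|K|$, we obtain
$$1=\frac{|Z|}{|K|}+\frac{|X|}{|K|}+\sum_{i=1}^s\frac{|F(T_i)|-|Z|}{|N(T_i)|}.$$
Each term of the last sum is at least $|T_i|/(2|N(T_i)|)\ge 1/(2eL)$, so $s\le 2eL$. Each $|F(T_i)|/|N(T_i)|$ is an integer multiple of $1/D$. With $a=|K:Z|$ and $a_i=|N(T_i):Z|$, it follows that
$$\frac1{a_1}+\dots+\frac1{a_s}-\frac1a\ \in\ \frac1D\,\mathbb Z. \tag{3}$$

If some $a_i$ equals $a$, then $T_i$ is normal in $K$ and $j(K)\le eL$. Otherwise we may assume that $a_1\le\dots\le a_s<a$. For each $i$, the number
$$\frac1{a_i}+\dots+\frac1{a_s}-\frac1a$$
is then positive and at most $s/a_i$. By (3) it is an integer multiple of $1/(Da_1\cdots a_{i-1})$. Hence $a_i\le sDa_1\cdots a_{i-1}$, which bounds $a_1,\dots,a_s$ in turn in terms of $J$ and $e$. A last application of (3) gives $j(K)\le a\le Da_1\cdots a_s$. ∎

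**3.2.** *Next we bound the number of steps in the induction.*

For a sequence $x_1,\dots,x_k$ in $G$, put $H_0=G$ and $H_i=C_G(x_1,\dots,x_i)$. Call the sequence *admissible* if, for each $i$, the order of $x_i$ is a power of a prime $p_i$, and
$$x_i\in H_{i-1}',\qquad x_i\notin Z(H_{i-1}),\qquad x_i^{p_i}\in Z(H_{i-1}).$$

**Lemma 3.** *Admissible sequences have bounded length.*

*Proof.* The $x_i$ commute with each other. Moreover $x_i\notin\langle x_1,\dots,x_{i-1}\rangle$, since this group is central in $H_{i-1}$. Call a prime *large* if it exceeds $2e^{r+1}$, and *small* otherwise.

*Small primes.* The element $x_i^{p_i}$ lies in the center of a Sylow $p_i$-subgroup $P$ of $H_{i-1}$. By Lemma 1, it lies in an abelian subgroup of $P$ whose index in $P$ divides $e$. Its order is a power of $p_i$, so (C) gives $x_i^{p_ie}=1$. Thus the $x_i$ with $p_i$ small generate an abelian group of bounded exponent and rank, and hence of bounded order. Since the $x_i$ are distinct, the number of such indices $i$ is bounded.

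*Large primes.* Let $p$ be large. We first prove:

$(*)$ *For at least $|G|/(2e)$ elements $g\in G$, the center of $C_G(g)$ contains a Sylow $p$-subgroup of $G$.*

Let $P$ be a Sylow $p$-subgroup of $G$. It is abelian by Lemma 1. A nontrivial element of $W(P)$ fixes at most $|P|/p$ elements of $P$. Since $p>2e$, at least half of the elements $y\in P$ have trivial stabilizer in $W(P)$.

Fix such an element $y$. By (D), $C_G(y)$ has a normal $p$-complement $O$. For each prime $q$, the number of Sylow $q$-subgroups of $O$ is prime to $p$, so $P$ normalizes one of them, say $Q$. Now $P$ acts trivially on the abelian group $Q^{[e]}$, because $p$ does not divide $e$. It acts trivially on $Q/Q^{[e]}$, because this group has fewer than $p$ elements. By (B), $P$ centralizes $Q$. As this holds for every $q$,
$$C_G(y)=O\times P=C_G(P).$$

It follows that at least half of the elements $g\in C_G(P)$ have such an element $y$ as their $p$-part. For these we have $P\le C_G(g)\le C_G(y)=C_G(P)$. So $P$ is the Sylow $p$-subgroup of the center of $C_G(g)$, and in particular $P$ is determined by $g$. Letting $P$ vary, we obtain at least $|G:N_G(P)|\cdot|C_G(P)|/2\ge |G|/(2e)$ elements $g$. This proves $(*)$.

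Suppose that $p_i$ is large for exactly $l$ indices $i$. By averaging, a single element $g$ has the property in $(*)$ for $p=p_i$, for all $i$ in a set $I$ of at least $l/(2e)$ of these indices. Put $\pi=\{p_i: i\in I\}$. The center of $C_G(g)$ then contains an abelian Hall $\pi$-subgroup $T$ of $G$. By (E), after replacing $T$ by a conjugate, we have $x_i\in T$ for all $i\in I$.

Fix $i\in I$. Let $K$ be the centralizer in $G$ of the $x_h$ with $h\in I$ and $h<i$, and let $P$ now be the Sylow $p_i$-subgroup of $T$. The group $K$ contains $T$ and $H_{i-1}$, so $1\ne x_i\in P\cap K'$. By (D), some $u\in N_K(P)$ does not commute with $x_i$. Both $T$ and $T^u$ are Hall $\pi$-subgroups of $C_K(P)$. By (E), we may multiply $u$ by an element of $C_K(P)$ so that it normalizes $T$.

Thus, for each $i\in I$, some element of $W(T)$ moves $x_i$ and fixes all $x_h$ with $h\in I$ and $h<i$. Fixing these elements of $T$ one after another gives a strictly decreasing chain of $|I|+1$ subgroups of $W(T)$. Hence $2^{|I|}\le e$, and $l\le 2e\log_2e$. ∎

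**3.3.** *Finally we carry out the induction.*

We construct bounded integers $J_k$ such that $j(H_k)\le J_k$ for every admissible sequence of length $k$. By Lemma 3 there is a bounded length for which no admissible sequence exists, and for this length we take $J_k=1$. From there we use downward induction on $k$.

Let $x_1,\dots,x_k$ be admissible, and put $H=H_k$ and $K=H'$. Let $x\in K-Z(K)$. Then $x\notin Z(H)$. So for some prime $p$ there is a power $x_{k+1}$ of $x$, of $p$-power order, with $x_{k+1}\notin Z(H)$ and $x_{k+1}^p\in Z(H)$. The sequence $x_1,\dots,x_{k+1}$ is admissible, and $C_K(x)\le H_{k+1}$. Hence $j(C_K(x))\le J_{k+1}$.

By Lemma 2, $j(K)$ is bounded. By (1), $K$ has a characteristic abelian subgroup $B$ of bounded index. Let $U$ be the normal subgroup of $H$ consisting of the elements which act trivially on both $B$ and $K/B$. Its index in $H$ is at most $e\cdot|K:B|!$. It is nilpotent, since
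$$[U,U]\le K,\qquad [K,U]\le B,\qquad [B,U]=1.$$
By Lemma 1, $U^{[e]}$ is a normal abelian subgroup of bounded index in $H$. This provides $J_k$.

For the empty sequence we obtain $j(G)\le J_0$, and Theorem 2 is proved. ∎

## 4. Proof of Theorem 3

Let $G$ act on a homology $n$-sphere $M$, and let $A\le G$ be an abelian $p$-group. For $B\le A$, the fixed point set $M^B$ is a closed submanifold of $M$. We use two classical results.

By Smith's theorem ([2, chapter III]), $M^B$ has the mod $p$ homology of a sphere of some dimension $d(B)$, where $d(B)=-1$ if $M^B$ is empty. The number $d(B)$ does not increase when $B$ grows. Since the action is faithful and $M$ is connected, $d(B)=n$ holds only for $B=1$.

If $B\le E\le A$ and $E/B\cong\mathbb Z_p\times\mathbb Z_p$, then Borel's formula ([1, Theorem XIII.2.3]) for $E/B$ acting on $M^B$ reads
$$d(B)-d(E)=\sum_{B<L<E}\bigl(d(L)-d(E)\bigr). \tag{4}$$

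Let $\mathcal S$ be the set of proper subgroups $S$ of $A$ such that $A/S$ is cyclic. For $S\in\mathcal S$, let $S^+/S$ be the subgroup of order $p$ in $A/S$, and put $m(S)=d(S)-d(S^+)\ge0$.

**Lemma 4.** *For every subgroup $B$ of $A$,*
$$d(B)-d(A)=\sum_{S\in\mathcal S,\ S\ge B}m(S).$$

*Proof.* We use induction on $|A:B|$. If $A/B$ is cyclic, the sum telescopes. Otherwise choose $E$ as in (4). Every $S$ occurring in the sum satisfies $S\cap E\ne B$, because $E/B$ does not embed in the cyclic group $A/S$.

By induction, the terms with $S\ge E$ add up to $d(E)-d(A)$. Likewise, for $B<L<E$, the terms with $S\cap E=L$ add up to $d(L)-d(E)$. The lemma now follows from (4). ∎

**Lemma 5.** *Let $S\in\mathcal S$ and $m=m(S)$. Let $\Gamma$ be the subgroup of squares in $A/S$, and let $q=|\Gamma|$. If $g\in G$ normalizes $A$ and $S$, and acts on $A/S$ as the $y$-th power map, then*
$$y^{\lceil m/2\rceil}\equiv\pm1 \pmod q.$$

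*Proof.* We may assume that $q>1$, so that $\Gamma$ contains $S^+/S$. Let $X\supseteq Y$ be the unreduced suspensions of $M^S\supseteq M^{S^+}$, based at a suspension point; the suspension of the empty set is $S^0$. Both $A/S$ and $g$ act on the pair $(X,Y)$, and $\Gamma$ acts freely on $X-Y$. We use cohomology with coefficients in $\mathbb Z_q$.

The space $X$ has finitely generated integer homology, and it has the mod $p$ homology of a sphere of dimension $a=d(S)+1$. Apart from torsion prime to $p$, its reduced integer homology is therefore a single copy of $\mathbb Z$, in degree $a$. Hence $\tilde H^*(X)=\tilde H^a(X)\cong\mathbb Z_q$, and every homeomorphism acts on this group by $\pm1$. Since $\Gamma$ consists of squares, it acts trivially. The same holds for $Y$, with $a-m$ in place of $a$.

The Serre spectral sequences for the reduced equivariant (Borel) cohomology of $X$ and $Y$ thus have one row each. They give natural isomorphisms
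$$\tilde H^i_\Gamma(X)\cong H^{i-a}\bigl(\Gamma;\tilde H^a(X)\bigr),\qquad \tilde H^i_\Gamma(Y)\cong H^{i-a+m}\bigl(\Gamma;\tilde H^{a-m}(Y)\bigr).$$
Since $\Gamma$ acts freely on $X-Y$, the group $H^i_\Gamma(X,Y)\cong H^i(X/\Gamma,Y/\Gamma)$ vanishes for large $i$ (see [2, section VII.1]). So for large $i$ the restriction $\tilde H^i_\Gamma(X)\to\tilde H^i_\Gamma(Y)$ is an isomorphism, and it commutes with the action of $g$.

The $y$-th power map of $\Gamma$ acts on $H^t(\Gamma;\mathbb Z_q)\cong\mathbb Z_q$ as multiplication by $y^{\lceil t/2\rceil}$. This is clear for $t=0,1$. For larger $t$ it follows because periodicity is given by the cup product with a generator of $H^2(\Gamma;\mathbb Z)\cong{\rm Hom}(\Gamma,\mathbb Q/\mathbb Z)$, and this generator is multiplied by $y$ (see [4, section VI.9]).

Take $i=a+2k$ with $k$ large. Then $g$ acts on $\tilde H^i_\Gamma(X)\cong\mathbb Z_q$ by $\pm y^k$, and on $\tilde H^i_\Gamma(Y)$ by $\pm y^{k+\lceil m/2\rceil}$. These two units agree modulo $q$, which proves the lemma. ∎

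*Proof of Theorem 3.* Let $S_1,\dots,S_t$ be the members of $\mathcal S$ with $m(S_i)>0$. Lemma 4 for $B=1$ gives
$$m(S_1)+\dots+m(S_t)=n-d(A)\le n+1,$$
so $t\le n+1$. If $B$ is the intersection of the $S_i$, Lemma 4 gives $d(B)=n$, so $B=1$. Thus $A$ embeds in the product of the cyclic groups $A/S_i$, and its rank is at most $n+1$.

The group $N_G(A)$ preserves the function $d$, and so it permutes the $S_i$. The subgroup $N_0$ which normalizes every $S_i$ has index at most $(n+1)!$. The kernel of the action of $N_0$ on the product of the $A/S_i$ is $C_G(A)$.

Fix $i$, let $q$ be as in Lemma 5 for $S=S_i$, and put $b=2\lceil m(S_i)/2\rceil$, so that $0<b\le n+2$. By Lemma 5, each element of $N_0$ acts on $A/S_i$ as a $y$-th power map with $y^b\equiv1\pmod q$. The group of units modulo a prime power has a cyclic subgroup of index at most 2, so this congruence has at most $2b$ solutions modulo $q$. Since $|A/S_i|$ is $q$ or $2q$, the group $N_0$ induces at most $4b\le 4n+8$ automorphisms of $A/S_i$. Therefore
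$$|W(A)|\le(n+1)!\,(4n+8)^{n+1},$$
and Theorem 3 is proved. ∎

## References

[1] A. Borel, *Seminar on Transformation Groups.* Annals of Math. Studies 46, Princeton University Press 1960

[2] G.E. Bredon, *Introduction to Compact Transformation Groups.* Academic Press, New York 1972

[3] E. Breuillard, *An exposition of Jordan's original proof of his theorem on finite subgroups of ${\rm GL}_n(\mathbb C)$.* Model Theory 2, 429-447 (2023)

[4] K.S. Brown, *Cohomology of Groups.* Graduate Texts in Mathematics 87, Springer 1982

[5] B. Csikós, L. Pyber, E. Szabó, *Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent.* arXiv:2204.13375

[6] R.M. Dotzel, G.C. Hamrick, *$p$-group actions on homology spheres.* Invent. math. 62, 437-442 (1981)

[7] A. Guazzi, B. Zimmermann, *On finite simple groups acting on homology spheres.* Monatsh. Math. 169, 371-381 (2013); arXiv:1106.1067

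[8] I.M. Isaacs, *Finite Group Theory.* Graduate Studies in Mathematics 92, Amer. Math. Soc. 2008

[9] C. Jordan, *Mémoire sur les équations différentielles linéaires à intégrale algébrique.* J. reine angew. Math. 84, 89-215 (1878)

[10] E. Landau, *Über die Klassenzahl der binären quadratischen Formen von negativer Discriminante.* Math. Ann. 56, 671-676 (1903)

[11] I. Mundet i Riera, *Finite group actions on homology spheres and manifolds with nonzero Euler characteristic.* J. Topology 12, 744-758 (2019); arXiv:1403.0383

[12] I. Mundet i Riera, *Actions of large finite groups on manifolds.* arXiv:2303.07784

[13] I. Mundet i Riera, A. Turull, *Boosting an analogue of Jordan's theorem for finite groups.* Adv. Math. 272, 820-836 (2015); arXiv:1310.6518

[14] H. Wielandt, *Zum Satz von Sylow.* Math. Z. 60, 407-408 (1954)

[15] H. Zassenhaus, *A group-theoretic proof of a theorem of Maclagan-Wedderburn.* Proc. Glasgow Math. Assoc. 1, 53-63 (1952)
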